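# Universal large deviations for neural networks with correlated non-Gaussian weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faugeras and MacLaurin proved a process-level large deviation principle (LDP) for networks of rate neurons with correlated Gaussian weights. We show that the LDP holds, with the same rate function, for large classes of non-Gaussian weights. For i.i.d. weights, the exact condition is the central limit theorem for a row sum. For stationary weights with finite-range dependence, finite variance suffices. For moving averages of infinite range, we find a sharp threshold relating the tails to the decay of correlations. We also allow reciprocal correlations, including symmetric matrices, as well as discrete or continuous time and arbitrary noise, including none.

## 1. Previous results and what is new

**Gaussian weights.** For i.i.d. Gaussian weights, annealed LDPs are due to Ben Arous and Guionnet [2] and, in discrete time, to Moynot and Samuelides [16]. Faugeras and MacLaurin [10] treated stationary correlated Gaussian weights in discrete time. They assume an absolutely summable covariance with positive sum and nondegenerate Gaussian noise, and they propose non-Gaussian weights as a further problem.

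Faugeras, MacLaurin and Tanré [11] proved a continuous-time version, assuming faster decay of correlations and a strictly positive spectral density. For symmetric Gaussian couplings, Ben Arous and Guionnet [3] proved the upper bound at high temperature, and Guionnet [12] proved propagation of chaos at all temperatures.

**Non-Gaussian weights.** The results I know of concern typical behaviour, and assume entries that are independent, possibly up to symmetry:

- convergence under sub-Gaussian tails in discrete time [16];
- a law of large numbers for soft spins under exponential tails (Dembo, Lubetzky and Zeitouni [7]), and universality of averaged observables (Dembo and Gheissari [6]);
- rates of convergence for soft spins under sub-Gaussian or transport assumptions (Arnese and Hu [1]);
- averaged convergence for continuous-time rate networks with sub-Gaussian weights (Touboul [18]).

Following Geman and Hwang, Touboul [18, §2.1] conjectures that the Gaussian mean-field limit holds whenever the row sums satisfy a central limit theorem.

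**New results.** We prove:

1. the full LDP, with the Gaussian rate function, for non-Gaussian and dependent weights (Theorems A and B);
2. the necessity of our conditions in the i.i.d. and moving-average cases (Theorem C);
3. an explicit rate function for the model of [10] in the presence of reciprocal correlations (Theorem D).

To my knowledge, the first result is new even for i.i.d. signs. Theorem A also extends [10, 11] for Gaussian weights: it needs no noise and only continuity of the spectral density, and it allows reciprocal correlations. As in [10], the LDP is annealed. We do not prove a quenched lower bound.

## 2. Setting and statements

Neurons are indexed by $\mathbb Z_N$, and $N$ may be restricted to any infinite set, such as the odd integers. Let $\mathsf m$ be the uniform probability on $\mathbb Z_N$, with $L^2$ norm $\|\cdot\|_N$ and inner product $\langle\cdot,\cdot\rangle_N$. Absolute values and minima act neuron by neuron.

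### 2.1 Neurons

The time set $\mathbb I$ is $\{0,\dots,T\}$ with counting measure, or $[0,T]$ with Lebesgue measure. We write $\int_0^t$ for the integral over $\mathbb I\cap[0,t)$. Let $\mathcal T=C(\mathbb I,\mathbb R^d)$, with the uniform norm.

Neuron $i$ carries a variable $\omega^i$ in a Polish space, which encodes its initial state, threshold and noise. The $\omega^i$ are i.i.d. and independent of the weights. An input $g\in L^1$ produces the trajectory $\Phi(\omega,g)\in\mathcal T$, which is Borel in $\omega$. The firing rate is $f:\mathbb R^d\to[-1,1]$. We assume, for some $L\ge1$:

**(N1)** $|\Phi(\omega,g)_t-\Phi(\omega,g')_t|\le L\int_0^t|g_s-g'_s|\,ds$, and $|f(y)-f(y')|\le L(1\wedge|y-y'|)$.

**(N2)** For all $\omega$ and $K$, the family $\{\Phi(\omega,g):\|g\|_\infty\le K\}$ is equicontinuous. This is vacuous in discrete time.

For every matrix $J$, Picard iteration gives a unique solution of the network equation
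$$U^i=\Phi\big(\omega^i,(Jf(U_\cdot))^i\big),\qquad i\in\mathbb Z_N .$$

The main example is the model of [10]:
$$U^i_t=\gamma U^i_{t-1}+(Jf(U_{t-1}))^i+\theta_i+B^i_{t-1},\tag{1}$$
with independent $U^i_0\sim\mu_I$, $\theta_i\sim\mathcal N(\bar\theta,\theta^2)$ and $B^i_t\sim\mathcal N(0,\sigma^2)$.

A second example is $dU=b(U)\,dt+g\,e_1\,dt+dB$. Here $b$ is locally Lipschitz and one-sided Lipschitz, and $B$ is any continuous process, possibly zero. This includes the models of [11, 18].

Let $S$ be the shift and $\mathcal P_s$ the space of stationary laws on $\mathcal T^{\mathbb Z}$, with the weak topology. Extending $u\in\mathcal T^N$ periodically, set
$$\hat\mu_N(u)=\frac1N\sum_i\delta_{S^iu}\in\mathcal P_s .$$
Let $\mathsf d$ be the Wasserstein distance for the cost $\frac13\sum_k2^{-|k|}(1\wedge\|u^k-v^k\|_\infty)$. It is a complete metric for $\mathcal P_s$, and
$$\mathsf d(\hat\mu_N(u),\hat\mu_N(v))\le d_N(u,v):=\big\|1\wedge\sup_t|u_t-v_t|\big\|_N .$$

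### 2.2 Weights

A *Gaussian reference ensemble* is $J^G_{ij}=\bar J/N+W^G_{ij}/\sqrt N$, where $W^G$ is centred Gaussian with covariance
$$\mathcal C_N(ij,kl)=\Lambda_N(k-i,l-j)+\Delta_N(l-i,k-j).$$
Here $\Lambda_N(p,q)=\Lambda_N(-p,-q)$ and $\Delta_N(p,q)=\Delta_N(-q,-p)$.

We require that the discrete Fourier transforms $\tilde\Lambda_N,\tilde\Delta_N$ differ by $o(1)$, uniformly on $(2\pi\mathbb Z/N)^2$, from continuous functions $\tilde\Lambda,\tilde\Delta$ on the torus. The operator $\mathcal C_N$ is a convolution plus a convolution composed with transposition, so
$$\|\mathcal C_N\|\le\max|\tilde\Lambda_N|+\max|\tilde\Delta_N|.\tag{2}$$
Testing $\mathcal C_N\ge0$ on Fourier modes with two distinct frequencies gives $\tilde\Lambda\ge0$.

The ensembles of [10, 11] are of this form, with $\Delta_N=0$. The GOE has $\tilde\Lambda=\tilde\Delta=1$.

**Definition.** Write $J\approx J^G$ if, for every $n$ and every finite set $\mathcal F$ of bounded uniformly continuous functions on $\mathbb R^n$,
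$$\log\mathbb E\,e^{\sum_i\phi_i((Jx)^i)}-\log\mathbb E\,e^{\sum_i\phi_i((J^Gx)^i)}=o(N),$$
uniformly over deterministic $x\in[-1,1]^{N\times n}$ and $\phi_1,\dots,\phi_N\in\mathcal F$.

This condition does not involve the dynamics.

### 2.3 Results

**Theorem A.** *Assume (N1), (N2) and $J\approx J^G$. Then $\hat\mu_N(U)$ satisfies the LDP in $\mathcal P_s$ at speed $N$, with a good rate function $H$. This function depends only on the neuron model and on $(\bar J,\tilde\Lambda,\tilde\Delta)$. It has a unique zero $\mu_*$.*

Call a sequence $(\alpha_k)_{k\ge0}$ *regular* if it is positive and summable, $k\alpha_k$ is eventually nonincreasing, and $\liminf k^{-1}\log\alpha_k>-\infty$.

**Theorem B.** *In each of the following cases $J\approx J^G$, so Theorem A applies.*

**(a) Independent weights.** *The $J_{ij}$ are i.i.d., with a law depending on $N$, and $\sum_jJ_{1j}\Rightarrow\mathcal N(\bar J,s^2)$. Here $J^G$ has i.i.d. entries of variance $s^2/N$.*

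**(b) Locally dependent weights.** *$J_{ij}=\bar J/N+W_{ij}/\sqrt N$, where the entries $W_e$ are centred, have uniformly bounded variances, and have a dependency graph of uniformly bounded degree. (Disjoint sets of entries with no edge between them are independent.) Moreover, for every $\varepsilon>0$,*
$$\sum_{e,e'}\big|\mathbb EW_eW_{e'}-\mathcal C_N(e,e')\big|=o(N^2),\qquad \sum_e\mathbb E\big[W_e^2;|W_e|>\varepsilon\sqrt N\big]=o(N^2).$$

**(c) Moving averages.** *$J_{ij}=\bar J/N+N^{-1/2}\sum_{|k|,|l|<N/2}a(k,l)\,\xi_{i+k,j+l}$. The $\xi_{ij}$, $i,j\in\mathbb Z_N$, are i.i.d. copies of a centred variable $\xi$ of variance one. For some regular $\alpha$ we have $\sum_l|a(k,l)|\le\alpha_{|k|}$ and*
$$\frac1n\log\mathbb P\big(|\xi|>\sqrt n/\alpha_n\big)\longrightarrow-\infty.\tag{T}$$
*Here $J^G$ is obtained by taking $\xi$ Gaussian, so $\tilde\Lambda=|\tilde a|^2$ and $\tilde\Delta=0$.*

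Case (b) includes Wigner and elliptic matrices with finite variance. It also includes $N\times N$ blocks of any square-integrable, finitely dependent stationary field.

**Theorem C (sharpness).**

(i) *Let the $J_{ij}$ be i.i.d. If for every neuron model the LDP holds with the rate function of case (a), then $\sum_jJ_{1j}\Rightarrow\mathcal N(\bar J,s^2)$.*

(ii) *Consider model (1) with $N$ odd and $\mathbb P(f(U_0^0)\ne0)>0$. Take the weights of case (c), with $a(k,l)=\alpha_{|k|}1_{l=0}$ and $\alpha$ regular. The LDP holds with the Gaussian rate function if and only if (T) holds.*

In particular:

| Decay of $\alpha_k$ | Exact condition for universality |
|---|---|
| $e^{-ck}$ | all moments of $\xi$ are finite |
| $(1+k)^{-p}$, $p>1$ | $\mathbb E\exp(C\lvert\xi\rvert^{2/(2p+1)})<\infty$ for every $C$ |

To state the formula for $H$ in model (1), define $\mathbb R^T$-valued functions on $\mathcal T^{\mathbb Z}$ by
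$$x_t=f(u^0_{t-1}),\qquad v_t=u^0_t-\gamma u^0_{t-1}-\bar\theta .$$
Put $c_\mu=\bar J\,\mathbb E_\mu x$ and $D=\sigma^2\mathrm{Id}+\theta^2\mathbf 1\mathbf 1^{\mathsf T}$, and write $h^p=h\circ S^p$. With $\Lambda,\Delta$ the Fourier coefficients of $\tilde\Lambda,\tilde\Delta$, define an operator on $L^2(\mu;\mathbb R^T)$ by
$$(\Sigma_\mu h)_s=\sum_{p,q,t}\Big(\Lambda(p,q)\,\mathbb E_\mu[x_sx_t^q]\,h_t^p+\Delta(p,q)\,\mathbb E_\mu[x_sh_t^q]\,x_t^p\Big).\tag{3}$$
Also set $\tilde K_\mu(\vartheta)=\sum_{p,q}\Lambda(p,q)\,\mathbb E_\mu[x(x^q)^{\mathsf T}]e^{-ip\vartheta}$. If the coefficients are not summable, these series are Fejér sums. Section 7 shows that they converge in norm and that $\Sigma_\mu\ge0$.

Let $I(\mu)$ be the specific relative entropy of $\mu$ with respect to the i.i.d. law under which $(u^0_0,v)\sim\mu_I\otimes\mathcal N(0,\sigma^2\mathrm{Id})$.

**Theorem D.** *In model (1) with $\sigma>0$, we have $H(\mu)=\infty$ if $I(\mu)=\infty$. Otherwise*
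$$H(\mu)=I(\mu)+\frac1{4\pi}\int_{-\pi}^{\pi}\log\det\frac{D+\tilde K_\mu(\vartheta)}{\sigma^2}\,d\vartheta+\frac12\big\langle v-c_\mu,(D+\Sigma_\mu)^{-1}(v-c_\mu)\big\rangle_\mu-\frac{\mathbb E_\mu|v|^2}{2\sigma^2}.$$

For $\Delta=0$ and summable $\Lambda$, this is the function $I^{(3)}-\Gamma_1-\Gamma_2$ of [10], by the identity $K(\sigma^2+K)^{-1}=\mathrm{Id}-\sigma^2(\sigma^2+K)^{-1}$.

**Consequences.** By Borel–Cantelli, $\hat\mu_N(U)\to\mu_*$ almost surely. By Markov's inequality and Borel–Cantelli, the upper bound for each closed set also holds conditionally on almost every sequence of weights.

In case (a), the limit is the one for Gaussian weights, which for the model of [18] is the self-consistent law described there. This proves the convergence of the empirical measure conjectured in [18, §2.1] for the strongly heterogeneous regime, under exactly the conjectured hypothesis. We do not address the single-neuron quenched assertions of that conjecture.

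### 2.4 Standard tools

We use Varadhan's lemma and the following two theorems.

* **Donsker–Varadhan** [9]. For i.i.d. variables in a Polish space, $\hat\mu_N$ is exponentially tight and satisfies the LDP. The good rate function is the specific relative entropy.
* **Bryc** [8, Theorem 4.4.10]. Let $X_N$ be exponentially tight in a metric space. If $\lim N^{-1}\log\mathbb Ee^{NF(X_N)}$ exists for all bounded Lipschitz $F$, then the LDP holds with a good rate function, which these limits determine.

## 3. Proof of Theorem B

We use Lindeberg replacement and interpolation, as in [4, 5, 7], but control *relative* errors.

By uniform approximation we may assume that the functions in $\mathcal F$ have bounded derivatives up to order three. For a matrix $w$, put $F(w)=\exp\sum_i\phi_i((wx)^i)$. Each entry of $w$ affects only one bounded term of the sum. Hence, uniformly in $N$, $x$ and $(\phi_i)$:

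**(F)** Every partial derivative of $F$ of order at most three is bounded by $CF$. Changing one entry of $w$ arbitrarily changes $F$ by a factor of at most $C$.

**Case (a).** The classical criterion for normal convergence [13, Chapter 5] gives, for every $\varepsilon>0$,
$$N\mathbb P(|J_e|>\varepsilon)\to0,\qquad N\mathbb E[J_e;|J_e|\le1]\to\bar J,\qquad N\mathbb E[J_e^2;|J_e|\le1]\to s^2 .$$
It follows that $N\mathbb E[|J_e|^3;|J_e|\le1]\to0$. Regard $F$ as a function of the entry $e$ alone. By (F) and Taylor's formula,
$$\mathbb EF(J_e)=F(0)+\frac{\bar J}{N}F'(0)+\frac{s^2}{2N}F''(0)+o(1/N)F(0),$$
uniformly in the other entries. The same expansion holds for $J^G_e$.

Replacing one entry by a Gaussian therefore multiplies $\mathbb EF$ by $1+o(1/N)$. The $N^2$ replacements multiply it by $e^{o(N)}$.

**Case (b).** Absorb the mean $\bar J/N$ into $F$. Let $X=W/\sqrt N$, and let $Y$ be an independent centred Gaussian array with the same covariance. Set
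$$Z=X\sin t+Y\cos t,\qquad \dot Z=X\cos t-Y\sin t .$$
The pairs $(X_e,Y_e)$ have the same dependency graph as $W$, and $\mathbb E\dot Z_eZ_{e'}=0$ for all $e,e'$.

Fix $e$. Let $B_k$ be the ball of radius $k$ about $e$ in the graph. Let $Z^{(k)}$ be $Z$ with its entries in $B_k$ set to zero, and put $\Xi=\sum_{e'\in B_2}(|X_{e'}|+|Y_{e'}|)$. By (F),
$$\Big|\partial_eF(Z)-\partial_eF(Z^{(1)})-\sum_{e'\in B_1}Z_{e'}\,\partial_{e'}\partial_eF(Z^{(2)})\Big|\le CF(Z^{(3)})(\Xi\wedge\Xi^2).$$

Multiply by $\dot Z_e$ and take expectations. The two subtracted terms have mean zero, because $\dot Z_e$ is independent of $Z^{(1)}$ and $\dot Z_eZ_{e'}$ is independent of $Z^{(2)}$. Also $\Xi$ is independent of $Z^{(3)}$, and $F(Z^{(3)})\le CF(Z)$. Summing over $e$ gives
$$\Big|\frac d{dt}\log\mathbb EF(Z)\Big|\le C\sum_e\mathbb E\big[X_e^2\wedge|X_e|^3+|Y_e|^3\big].$$
The sum is at most $\varepsilon\,O(N)+o(N)$ for every $\varepsilon>0$, so it is $o(N)$.

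It remains to compare $Y$ with $W^G/\sqrt N$. The Gaussian interpolation formula and (F) bound the difference of the logarithms by
$$\frac CN\sum_{e,e'}|\mathbb EW_eW_{e'}-\mathcal C_N(e,e')|=o(N).$$

**Case (c).** Let $k\alpha_k$ be nonincreasing for $k\ge n_0\ge1$, and put
$$\psi(t)=\min\{n\ge n_0:\ t\le\sqrt n/\alpha_n\}.$$
Condition (T) implies that $\psi(|\xi|)$ has all exponential moments. Regularity gives $t\le e^{C\psi(t)}$. Hence
$$\mathbb E\big[\xi^2e^{C\psi(|\xi|)}\big]<\infty\quad\text{for all }C.\tag{4}$$
A Gaussian variable satisfies (T), since $\alpha_n\to0$, and so it also satisfies (4).

With $n=\psi(t)$ we have, for every $N$,
$$\sum_{k=0}^N1\wedge\frac{\alpha_kt}{\sqrt N}\le n+1+\sqrt{\frac nN}\sum_{n<k\le N}\frac nk\le3n.\tag{5}$$

Regard $F$ as a function of a single innovation $y=\xi_e$. Its coefficient in the input of a neuron at distance $k$ is $O(\alpha_k/\sqrt N)$. Thus $|F^{(r)}(y)|\le CN^{-r/2}F(y)$ for $r\le3$. Since the $\phi_i$ are bounded and Lipschitz, (5) gives $F(y)\le F(0)e^{C\psi(|y|)}$. Therefore
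$$\Big|F(y)-F(0)-yF'(0)-\frac{y^2}2F''(0)\Big|\le\frac CN\,F(0)\,y^2e^{C\psi(|y|)}\Big(1\wedge\frac{|y|}{\sqrt N}\Big).$$
By (4) and dominated convergence, the right side has expectation $o(1/N)F(0)$, both for $\xi$ and for a Gaussian. We conclude by $N^2$ replacements, as in (a). ∎

## 4. Stability of the dynamics

In Sections 4–6 we assume $J\approx J^G$. The operator norm of $J$ may diverge, so we need a substitute for it.

Let $Q=[-2,2]^N$. For $R\ge1$, let $\mathcal G(C,R)$ be the set of matrices $A$ such that
$$\big\||Az|\wedge R\big\|_N\le C\big(\|z\|_N+1/R\big)\quad\text{for all }z\in Q.$$
These sets decrease as $R$ increases. In the next lemma it is essential that $C$ does not depend on $R$.

**Lemma 1.** *For every $M>0$ there is $C$ such that, for every $R$ and all large $N$,*
$$\mathbb P(J\notin\mathcal G(C,R))\le e^{-MN}.$$

*Proof.* We use random rounding, as in Klartag and Livshyts [14]. The function $p(z)=\||Jz|\wedge R\|_N$ is subadditive. For $r\in\{2,1,\frac12,\dots\}$, let
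$$\mathcal N_r=\{z\in Q\cap r\mathbb Z^N:\|z\|_N\le2r\}.$$
Its cardinality is at most $e^{4N}(\sum_{k\in\mathbb Z}e^{-k^2})^N\le e^{5N}$.

Fix $J$, and let $z\in Q$ with $\|z\|_N\le r$. Round the coordinates of $z$ independently and without bias to adjacent points of $r\mathbb Z$. The result $z'$ lies in $\mathcal N_r$. Let $\epsilon$ be a vector of independent random signs. Then
$$\mathbb E\big[|(J(z-z'))^i|^2\wedge R^2\big]\le\Big(r^2\sum_jJ_{ij}^2\Big)\wedge R^2\le24\,\mathbb E\big[|(Jr\epsilon)^i|^2\wedge R^2\big].$$
The second inequality is Paley–Zygmund: a squared Rademacher sum is at least half its mean with probability at least $1/12$. Since $r\epsilon\in\mathcal N_r$, we obtain
$$p(z)\le6\max_{\mathcal N_r}p.\tag{6}$$

The Gaussian vector $J^Gz$ has covariance at most $\|\mathcal C_N\|\,\|z\|_N^2\,\mathrm{Id}$, and the entries of its mean are bounded by $|\bar J|\|z\|_N$. By (2), there is a constant $\kappa$ with
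$$\mathbb E\exp\frac{N\|J^Gz\|_N^2}{\kappa\|z\|_N^2}\le e^N\qquad(z\ne0).\tag{7}$$
Now apply $J\approx J^G$ to $z/2$, with a truncated square as test function. For fixed $r,R$ and large $N$ this gives
$$\mathbb E\exp\big(Np(z)^2/4\kappa r^2\big)\le e^{2N}\quad\text{for all }z\in\mathcal N_r .$$
By a union bound, $\max_{\mathcal N_r}p\le2r\sqrt{\kappa(M+8)}$ except with probability $e^{-(M+1)N}$. Combining this with (6) for the finitely many $r\ge1/R$ proves the lemma with $C=24\sqrt{\kappa(M+8)}$. ∎

The next lemma controls the truncated part outside a single set of rows that does not depend on $z$. It is a form of the Nikishin–Maurey factorization theorem [15]. Rebrova and Tikhomirov [17] give a related regularization of i.i.d. matrices.

**Lemma 2.** *Suppose $\mathsf m(|Az|>1)\le\varepsilon$ for all $z\in[-1,1]^N$. Then there is a set $E$ with $\mathsf m(E^c)\le3\varepsilon$ such that*
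$$\mathsf m(E\cap\{|Az|>r\})\le C_\varepsilon r^{-2}\qquad(z\in[-1,1]^N,\ r>0).$$
*The constant $C_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* Given a set $E_0$, an exponent $p\in\{1,2\}$ and $K>0$, choose a maximal family of disjoint nonempty sets $F_k\subset E_0$ admitting vectors $z_k\in[-1,1]^N$ with
$$\mathsf m(F_k)^{1/p}|Az_k|>K\quad\text{on }F_k .$$
By maximality, the set $E'=E_0\setminus\bigcup F_k$ satisfies $\mathsf m(E'\cap\{|Az|>r\})\le(K/r)^p$ for all $z$ in the cube and all $r$. We use this construction twice.

First take $E_0=\mathbb Z_N$ and $p=K=1$. With independent random signs, the vector $z=\sum\pm\mathsf m(F_k)z_k$ lies in the cube. At each point of $\bigcup F_k$ we have $|Az|>1$ with probability at least $1/2$. Hence $\mathsf m(\bigcup F_k)\le2\varepsilon$. On the remaining set $E_1$, we have $\int_{E_1}|Az|^{1/2}d\mathsf m\le2$ for every $z$ in the cube.

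Next, following the truncation proof of Grothendieck's inequality, let
$$\Theta=\sup\int_{E_1}\Big\|\sum_jA_{ij}h_j\Big\|^{1/2}\mathsf m(di)<\infty,$$
where the $h_j$ range over the unit ball of a real Hilbert space. Realize the $h_j$ as centred jointly Gaussian variables and split each at level $B$. The unbounded parts have $L^2$ norm at most $\beta(B)$, where $\beta(B)\to0$ as $B\to\infty$. With $c_0=\mathbb E|\mathcal N(0,1)|^{1/2}$, subadditivity of the square root gives
$$c_0\Theta\le2B^{1/2}+\beta(B)^{1/2}\Theta .$$
Taking $B$ large yields $\Theta\le\Theta_0$, an absolute constant.

Finally take $E_0=E_1$, $p=2$ and $K=(\Theta_0/\varepsilon)^2$. The vectors $h_j=(\mathsf m(F_k)^{1/2}z_k^j)_k$ have norm at most one, and $\|\sum_jA_{ij}h_j\|>K$ for $i\in\bigcup F_k$. So $\mathsf m(\bigcup F_k)\le\varepsilon$, and the remaining set is the required $E$. ∎

Let $A\in\mathcal G(C,R)$ with $R\ge K:=3C/\sqrt\varepsilon$. By Chebyshev's inequality, Lemma 2 applies to $2A/K$. Thus $\int_E(|Az|-R)_+\,d\mathsf m\le C_\varepsilon K^2/R$ for all $z\in Q$. For every measurable path $z_s\in Q$ it follows that
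$$\Big\|1\wedge\int_0^T(|Az_s|-R)_+\,ds\Big\|_N\le\delta_C(R),\qquad\text{where }\lim_{R\to\infty}\delta_C(R)=0.\tag{8}$$
Indeed, the square of the left side is at most $3\varepsilon+TC_\varepsilon K^2/R$. The function $\delta_C$ does not depend on $N$, $A$ or the path.

**Lemma 3.** *Let $J\in\mathcal G(C,R)$ and $U,V\in\mathcal T^N$. Let $s\mapsto[s]\le s$ be measurable, and put $z_s=f(U_s)-f(V_{[s]})$. Suppose that for some $\eta\in[0,\infty]^N$,*
$$|U_t^i-V_t^i|\le L\int_0^t|(Jz_s)^i|\,ds+\eta^i\quad\text{for all }i,t .$$
*Put $\chi=\|1\wedge\sup_{s<T}|U_s-U_{[s]}|\|_N$ and $\varepsilon_C(R)=L(CT/R+\delta_C(R))$. Then*
$$d_N(U,V)\le e^{CL^2T}\big(\varepsilon_C(R)+\|1\wedge\eta\|_N+CL^2T\chi\big).$$

*Proof.* Let $e(t)=\|1\wedge\sup_{s\le t}|U_s-V_s|\|_N$. Then $\|z_s\|_N\le L(e(s)+\chi)$. Split $|Jz_s|$ at level $R$. The definition of $\mathcal G(C,R)$ and (8) give
$$e(t)\le CL^2\int_0^t(e(s)+\chi)\,ds+\varepsilon_C(R)+\|1\wedge\eta\|_N .$$
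Gronwall's inequality, which is valid for both time sets, finishes the proof. ∎

## 5. A network with finitely many possible inputs

We freeze the interaction on short time intervals, as in [2, 7]. In addition, we round it at random to a finite alphabet.

Fix a large integer $m$. The time grid is $\{0,\dots,T-1\}$ in discrete time and $\{kT/m:0\le k<m\}$ in continuous time. It has $n\le m$ points. Let $[s]$ be the last grid point not exceeding $s$.

Let $\mathbb A=m^{-1}\mathbb Z\cap[-m,m]$. Given $y\in\mathbb R$, draw a letter of $\mathbb A$ as follows:

1. clip $y$ to $[-m,m]$;
2. round the result without bias to an adjacent letter;
3. independently, with probability $m^{-2}$, replace it by a uniform letter.

The probability $q(y,a)$ of obtaining $a$ is Lipschitz in $y$ and bounded below. Thus $\log q(\cdot,a)$ is bounded and Lipschitz.

Define $V=V^{(m)}$ by $V^i=\Phi(\omega^i,a^i_{[\cdot]})$. At each grid time $t$, the letters $a^i_t$ are drawn independently from $q((Jf(V_t))^i,\cdot)$. This is well defined because, by (N1), $V_t$ depends only on earlier letters.

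**Lemma 4.** *For every $\delta>0$,*
$$\lim_{m\to\infty}\limsup_{N\to\infty}\frac1N\log\mathbb P\big(d_N(U,V^{(m)})>\delta\big)=-\infty .$$

*Proof.* Fix $M$, and take $C$ from Lemma 1. Fix $\varepsilon\in(0,1)$, and choose $K\geq1$ with $\delta_C(K)\le\varepsilon$. Let
$$w_m(\omega)=\sup_{\|g\|_\infty\le K}\ \sup_{s<T}|\Phi(\omega,g)_s-\Phi(\omega,g)_{[s]}| .$$
This is measurable by separability, and $w_m\to0$ pointwise by (N2).

Call $i$ *bad* if $w_m(\omega^i)>\varepsilon$ or if one of its letters was replaced in step 3. These events are independent, with a probability $\pi_m$ that tends to zero. The probability that more than $\varepsilon N$ neurons are bad is at most $2^N\pi_m^{\varepsilon N}$.

So for large $m$ and then large $N$, outside an event of probability $2e^{-MN}$, at most $\varepsilon N$ neurons are bad and $J\in\mathcal G(C,m)$. In that case apply Lemma 3 with $R=m$ and
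$$\eta^i=L\int_0^T\big|(Jf(V_{[s]}))^i-a^i_{[s]}\big|\,ds .$$
At each grid time, clipping affects a fraction at most $9C^2/m^2$ of the neurons. Hence
$$\|1\wedge\eta\|_N^2\le\varepsilon+9C^2/m+(LT/m)^2 .$$

To bound $\chi$, clip the input of $U^i$ at level $K$. By (N1),
$$\sup_{s<T}|U^i_s-U^i_{[s]}|\le w_m(\omega^i)+2L\int_0^T\big(|(Jf(U_s))^i|-K\big)_+ds .$$
Since $J\in\mathcal G(C,K)$, (8) gives $\chi\le\sqrt{2\varepsilon}+2L\varepsilon$. The bound of Lemma 3 is therefore below $\delta$ when $\varepsilon$ is small and $m$ is large. ∎

## 6. Proof of Theorem A

### Step 1. Reduction to Gaussian weights

Fix $m$. Let $b^i$ be i.i.d. uniform on $\mathbb A^n$ and independent of $(\omega,J)$. For grid times $t$, put
$$Y^i=\Phi(\omega^i,b^i_{[\cdot]}),\qquad x^i_t=f(Y^i_t),\qquad \phi_b(y)=\sum_t\log\big(|\mathbb A|\,q(y_t,b_t)\big).$$
Given $(\omega,J)$, the probability that the network of Section 5 produces a prescribed array of letters is the product of the successive transition probabilities. Thus, for every measurable $\Psi\ge0$,
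$$\mathbb E\Psi(V)=\mathbb E\Big[\Psi(Y)\exp\sum_i\phi_{b^i}\big((Jx)^i\big)\Big].\tag{9}$$

On the right side, the pairs $(b^i,Y^i)$ are i.i.d. and independent of $J$. Conditioning on them, we may replace $J$ by $J^G$ at the cost of a factor $e^{o(N)}$.

The exponential in (9) is at most $e^{C_mN}$, and $\hat\mu_N(Y)$ is exponentially tight. Hence $\hat\mu_N(V)$ is exponentially tight.

### Step 2. The Gaussian covariance

For $x\in[-1,1]^{N\times n}$, the covariance of $J^Gx$ is
$$\Sigma_N=X^*\mathcal C_NX,\qquad (Xh)_{kl}=N^{-1/2}\sum_th^k_tx^l_t,\qquad\|X\|^2\le n .$$
Let $\Lambda^r,\Delta^r$ be the finitely supported coefficients of the $r$-th Fejér means of $\tilde\Lambda,\tilde\Delta$. Use them in place of $\Lambda_N,\Delta_N$ to define a symmetric matrix $\Sigma^r_N$. By (2), all these matrices are uniformly bounded, and
$$\lim_{r\to\infty}\limsup_{N\to\infty}\ \sup_x\|\Sigma_N-\Sigma_N^r\|=0.\tag{10}$$

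Suppose that $x^i=x(e^i)$, where $e\in\mathcal X^N$, the space $\mathcal X$ is Polish, and $x(\cdot)$ is continuous. Let $\mathcal B$ be the space of bounded continuous maps $\mathcal X^{\mathbb Z}\to\mathbb R^n$, and write $h[e]=(h(S^ie))_i$. For stationary $\mu$, define $\Sigma^r_\mu$ by (3) with the coefficients $\Lambda^r,\Delta^r$.

Expanding the covariance gives $\Sigma_N^r\,h[e]=(\Sigma^r_{\hat\mu_N(e)}h)[e]$. By iteration, for every polynomial $P$ and every $h\in\mathcal B$,
$$P(\Sigma_N^r)\,h[e]=\big(P(\Sigma^r_{\hat\mu_N(e)})h\big)[e],\qquad P(\Sigma^r_\mu)h=\sum_k\beta_k(\mu)h_k.\tag{11}$$
The last sum is finite, the $h_k\in\mathcal B$ do not depend on $\mu$, and the $\beta_k$ are bounded and continuous.

### Step 3. Laplace limits for $V$

Let $F$ be bounded and continuous, and take $\Psi=e^{NF(\hat\mu_N)}$ in (9). Given $x$, the vector $J^Gx$ has the law of $c+\Sigma_N^{1/2}Z$. Here $c=\bar JN^{-1}\sum_jx^j$, and the $Z^i$ are i.i.d. standard Gaussian vectors in $\mathbb R^n$.

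Fix $\varepsilon\in(0,1)$. By the Weierstrass theorem and (10), there are $P$ and $r$ with $\|\Sigma_N^{1/2}-P(\Sigma_N^r)\|\le\varepsilon$ for all $x$ and all large $N$. Let $Z_K$ be $Z$ clipped coordinatewise at level $K$. Then
$$\|\Sigma_N^{1/2}Z-P(\Sigma_N^r)Z_K\|_N\le\varepsilon\|Z\|_N+C\|Z-Z_K\|_N .$$
Given $\delta$ and $M$, take $\varepsilon$ small and $K$ large. By the exponential Chebyshev inequality, the right side then exceeds $\delta$ with probability at most $e^{-MN}$.

Since $F$ is bounded and the $\phi_b$ are bounded and Lipschitz, taking $M$ large gives
$$\limsup_N\Big|\frac1N\log\mathbb Ee^{NF(\hat\mu_N(V))}-\frac1N\log\mathbb E\exp\Big(NF(\hat\mu_N(Y))+\sum_i\phi_{b^i}\big(c+(P(\Sigma^r_N)Z_K)^i\big)\Big)\Big|\le C_m\delta .$$

By (11), the last exponent is $N$ times a fixed bounded continuous function of $\hat\mu_N(e)$, where the $e^i=(b^i,Y^i,Z^i)$ are i.i.d. The second term therefore converges, by the Donsker–Varadhan theorem and Varadhan's lemma.

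Letting $\delta\to0$ shows that $\lim N^{-1}\log\mathbb Ee^{NF(\hat\mu_N(V))}$ exists. It depends on the weights only through $(\bar J,\tilde\Lambda,\tilde\Delta)$.

### Step 4. The LDP

By Lemma 4 and Step 1, for all $M$ and $\delta$ there is a compact set whose $\delta$-neighbourhood contains $\hat\mu_N(U)$ with probability at least $1-e^{-MN}$, for large $N$. In a complete separable metric space, this implies exponential tightness.

For bounded Lipschitz $F$, Lemma 4 also gives
$$\lim_m\limsup_N\frac1N\Big|\log\mathbb Ee^{NF(\hat\mu_N(U))}-\log\mathbb Ee^{NF(\hat\mu_N(V^{(m)}))}\Big|=0 .$$
Thus the Laplace limits for $U$ exist and depend only on the stated data. Bryc's theorem gives the LDP.

### Step 5. Uniqueness of the zero

A zero exists because $H$ is good and has infimum $0$. To prove uniqueness we may take $J=J^G$. Write $W^G=\mathcal C_N^{1/2}\zeta$, with $\zeta$ standard Gaussian in $\mathbb R^{N^2}$.

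Suppose that $\mu_1,\mu_2$ are zeros at distance $3\delta>0$. Take $C$ from Lemma 1 with $M=1$, and take $R$ with $e^{CL^2T}\varepsilon_C(R)<\delta/2$. By the LDP lower bound and inner regularity, for $k=1,2$ there are compact sets
$$A_k\subset\{(\zeta,\omega):\ \mathsf d(\hat\mu_N(U),\mu_k)<\delta,\ J\in\mathcal G(C,R)\},\qquad\mathbb P(A_k)=e^{-o(N)} .$$

Let $g$ be the distance to $A_1$ in the metric $N^{-1/2}|\zeta-\zeta'|+\mathsf m\{i:\omega^i\ne\omega'^i\}$. Gaussian concentration and the bounded differences inequality give
$$\mathbb P(|g-\mathbb Eg|>t)\le4e^{-Nt^2/8}.$$
Since $g=0$ on $A_1$, we get $\mathbb Eg\to0$, and then $\inf_{A_2}g\to0$.

Choose $(\zeta,\omega)\in A_1$ and $(\zeta',\omega')\in A_2$ at distance $o(1)$, with solutions $U$ and $U'$. Then $\|J-J'\|_{\rm op}=o(1)$. Apply Lemma 3 with $V=U'$ and $[s]=s$. Take $\eta^i=\infty$ if $\omega^i\neq\omega'^i$, and otherwise
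$$\eta^i=L\int_0^T|((J-J')f(U'_s))^i|\,ds .$$
Since $\|1\wedge\eta\|_N=o(1)$, we get $d_N(U,U')<\delta$ for large $N$. This contradicts $\mathsf d(\mu_1,\mu_2)=3\delta$. ∎

## 7. Proof of Theorem D

By Theorem A we may take $J=J^G$. We use the notation of Step 2, with $\mathcal X=\mathcal T$ and $n=T$. Note that (11) also holds with $D+\Sigma$ in place of $\Sigma$.

Let $u_N\in\mathcal T^N$ be any sequence, or subsequence, with $\hat\mu_N(u_N)\to\mu$. Every stationary $\mu$ is such a limit: approximate it by a finite mixture of ergodic laws and concatenate typical blocks.

**The operator.** By (11), for $h,h'\in\mathcal B$,
$$\langle h[u_N],\Sigma_N^rh'[u_N]\rangle_N\to\langle h,\Sigma_\mu^rh'\rangle_\mu .$$
The space $\mathcal B$ is dense in $L^2(\mu)$. So (10) shows that the $\Sigma^r_\mu$ are self-adjoint and converge in norm to an operator $\Sigma_\mu\ge0$.

**The determinant.** Write $\mathbb E_\mu[x(x^q)^{\mathsf T}]=\int e^{iq\vartheta'}\mathsf M(d\vartheta')$, where $\mathsf M$ is a positive matrix-valued measure of total trace at most $T$. The Fejér sums $\tilde K^r_\mu$ are nonnegative and converge uniformly to $\tilde K_\mu(\vartheta)=\int\tilde\Lambda(\vartheta,-\vartheta')\,\mathsf M(d\vartheta')$.

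By (3), $\Sigma^r_N$ is the block circulant matrix with symbol $\tilde K^r_{\hat\mu_N(u_N)}$, plus a symmetric matrix whose rank is bounded independently of $N$. For large $r$ and $N$ we have $D+\Sigma^r_N\ge\sigma^2/2$. Eigenvalue interlacing, convergence of Riemann sums and (10) then give
$$\frac1N\log\det(D+\Sigma_N)\to\mathcal D(\mu):=\frac1{2\pi}\int_{-\pi}^\pi\log\det(D+\tilde K_\mu(\vartheta))\,d\vartheta.\tag{12}$$

**The density.** Let $P_\tau$ be the single-neuron law under which $(u_0,v)\sim\mu_I\otimes\mathcal N(0,\tau^2\mathrm{Id})$. Given the weights, thresholds and initial states, the density of $v[u]$ is a product of Gaussian transition densities. Averaging it over weights and thresholds at fixed $u$ is a Gaussian convolution. The law of $U$ therefore has density $e^{N\Gamma_N^\tau}$ with respect to $P_\tau^{\otimes N}$, where
$$\Gamma_N^\tau(u)=T\log\tau-\frac{\log\det(D+\Sigma_N)}{2N}+\frac{\|v[u]\|_N^2}{2\tau^2}-\frac12\langle w_N,(D+\Sigma_N)^{-1}w_N\rangle_N ,$$
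with $c=c_{\hat\mu_N(u)}$ and $w_N=v[u]-c$.

If $\mathbb E_\mu|v|^2<\infty$, put $w=v-c_\mu$ and
$$\Gamma^\tau(\mu)=T\log\tau-\tfrac12\mathcal D(\mu)+\frac{\mathbb E_\mu|v|^2}{2\tau^2}-\tfrac12\langle w,(D+\Sigma_\mu)^{-1}w\rangle_\mu .$$

**Semicontinuity.** We use two values of $\tau$, one for each bound. The last two terms of $\Gamma_N^\tau$ equal
$$\pm\tfrac12\langle w_N,A_Nw_N\rangle_N+\tau^{-2}\big(\langle c,w_N\rangle_N+\tfrac12|c|^2\big),\qquad A_N=\pm\big(\tau^{-2}-(D+\Sigma_N)^{-1}\big).$$
Choose the plus sign with $\tau<\sigma$, and the minus sign with $\tau$ large. In both cases $A_N$ is uniformly positive definite. Define $A_\mu$ in the same way from $\Sigma_\mu$.

If $\|w_N\|_N\to\infty$, then $\Gamma_N^\tau(u_N)\to\pm\infty$. If $\|w_N\|_N$ stays bounded, then $\mathbb E_\mu|v|^2<\infty$ and $v$ is uniformly integrable under $\hat\mu_N(u_N)$, so the linear term converges. Moreover, for $h\in\mathcal B$,
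$$\langle w_N,A_Nw_N\rangle_N\ge\langle2w_N-h[u_N],A_Nh[u_N]\rangle_N\longrightarrow\langle2w-h,A_\mu h\rangle_\mu .$$
To justify the limit, approximate $A_N$ and $A_\mu$ in norm by the same polynomial in $D+\Sigma_N^r$ and $D+\Sigma^r_\mu$ respectively, and use (11).

Letting $h\to w$ in $L^2(\mu)$ and using (12), we obtain, when $\mathbb E_\mu|v|^2<\infty$,
$$\liminf\Gamma_N^\tau(u_N)\ge\Gamma^\tau(\mu)\quad(\tau<\sigma),\qquad\limsup\Gamma_N^\tau(u_N)\le\Gamma^\tau(\mu)\quad(\tau\text{ large}).\tag{13}$$
When $\mathbb E_\mu|v|^2=\infty$, we have $\Gamma^\tau_N(u_N)\to-\infty$ for large $\tau$.

**Conclusion.** Let $I_\tau$ be the specific relative entropy with respect to $P_\tau^{\mathbb Z}$. The estimates above hold for every approximating subsequence. Hence they hold uniformly on shrinking balls about $\mu$, where we can compare the LDP of Theorem A with the one for $P_\tau^{\otimes N}$.

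If $\mathbb E_\mu|v|^2=\infty$, this gives $H(\mu)=\infty$. In that case $I(\mu)=\infty$ too, by the entropy inequality.

Otherwise (13) gives $H(\mu)\le I_\tau(\mu)-\Gamma^\tau(\mu)$ for small $\tau$, and the reverse inequality for large $\tau$. But
$$I_\tau(\mu)=I(\mu)+T\log(\tau/\sigma)+\tfrac12(\tau^{-2}-\sigma^{-2})\,\mathbb E_\mu|v|^2 .$$
So $I_\tau(\mu)-\Gamma^\tau(\mu)$ does not depend on $\tau$, and it equals the stated expression. ∎

## 8. Proof of Theorem C

**(i)** Take discrete time, $T=1$, $f\equiv1$ and $\Phi(\omega,g)=(0,g_0)$. The $U_1^i$ are then the i.i.d. row sums. For Gaussian weights their law is $\mathcal N(\bar J,s^2)$, so this is the corresponding marginal of $\mu_*$. The assumed LDP forces the empirical law of the row sums to converge to it in probability. Taking expectations proves the claim.

**(ii)** Sufficiency is Theorem B(c). For necessity, let $H$ be the Gaussian rate function and set
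$$F_K=\{\mu:\mu(|v_1|\ge K)\ge\tfrac12\},\qquad O_K=\{\mu:\mu(|v_1|>K/2)>\tfrac14\}.$$
The set $F_K$ is closed, the set $O_K$ is open, and $F_K\subset O_K$.

With Gaussian weights, and conditionally on $U_0$, the vector $v_1[U]$ is Gaussian with bounded means and bounded covariance operator. As in (7), $\mathbb E\exp(N\|v_1[U]\|_N^2/\kappa')\le e^N$ for some constant $\kappa'$. On the event $\hat\mu_N(U)\in O_K$ we have $\|v_1[U]\|_N^2\ge K^2/16$. The LDP lower bound for Gaussian weights therefore gives
$$\inf_{F_K}H\ge\inf_{O_K}H\ge\frac{K^2}{16\kappa'}-1.\tag{14}$$

Suppose now that (T) fails. Then for some $C_0$ we have $\mathbb P(|\xi|>\sqrt n/\alpha_n)\ge e^{-C_0n}$ for infinitely many $n$. Fix a large integer $\ell$. For each such $n$, let $N$ be the largest odd integer not exceeding $n/\ell$. For large $n$, regularity gives $\alpha_k\ge\alpha_N\ge\ell\alpha_n$ for all $k\le N$.

For $|i|<N/2$, write
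$$v_1[U]^i=\frac{\alpha_{|i|}\,\xi_{00}\,f(U_0^0)}{\sqrt N}+R^i .$$
The pair $(R,U_0)$ is independent of $\xi_{00}$, and $\mathbb E(R^i)^2$ is uniformly bounded. Hence there are $c,K_0>0$, independent of $N$ and $\ell$, such that with probability at least $c$,
$$|f(U^0_0)|\ge c\quad\text{and}\quad\mathsf m(|R|\le K_0)\ge\tfrac12 .$$
If in addition $|\xi_{00}|>\sqrt n/\alpha_n$, then $\hat\mu_N(U)\in F_K$ with $K=c\,\ell^{3/2}-K_0$. Thus
$$\limsup_N\frac1N\log\mathbb P(\hat\mu_N(U)\in F_K)\ge-C_0\ell .$$
By (14), $\inf_{F_K}H$ grows at least like $\ell^3$. For large $\ell$, the upper bound with rate function $H$ therefore fails on $F_K$. ∎
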